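\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Local Limit Theorem for Critical Points]{A Local Limit Theorem for the Critical Points of Random Spherical Harmonics and Their Pointwise Correlation with the Trispectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

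\begin{abstract}
We prove a Local Limit Theorem for the number of critical points of a random spherical harmonic of degree $\ell$. The probability of each admissible value is given by the Gaussian density with an explicit Edgeworth correction, and the exact rate is $(\log\ell)^{-3/2}$. We also show that the full correlation with the sample trispectrum persists conditionally on each single value in the bulk, with a residual of exact order $\ell$. Both results follow from a formula for the point probabilities in terms of the fourth chaos, whose relative error in the bulk is a negative power of $\ell$.
\end{abstract}
\maketitle

\begin{itemize}
\item \textbf{AMS Classification}: 60G60, 60F05, 60H07, 33C55.
\item \textbf{Keywords and Phrases}: Critical Points, Spherical Harmonics, Local Limit Theorem, Trispectrum, Edgeworth Expansion.
\end{itemize}

\section{Introduction and Main Results}

\subsection{Random spherical harmonics and the sample trispectrum}
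Let $f=f_\ell$ be the centred Gaussian field on $\mathbb S^2$ with covariance $P_\ell(\langle x,y\rangle)$, where $P_\ell$ is the Legendre polynomial. It is a Laplace eigenfunction with eigenvalue $-\lambda_\ell=-\ell(\ell+1)$. Write $\N=\N_\ell^c$ for the number of its critical points, and put
\[
\mu=\E\N,\qquad \sigma^2=\Var\N,\qquad x_k=\frac{k-\mu}{\sigma}.
\]
We denote by $H_q$ the Hermite polynomials, by $\phi_h$ the centred Gaussian density of variance $h^2$, and we set $\phi=\phi_1$. The sample trispectrum and its rescaled version are
\[
h_{\ell;4}=\int_{\mathbb S^2}H_4(f(x))\,dx,\qquad \A=-\frac{\lambda_\ell}{72\sqrt3\,\pi}\,h_{\ell;4}.
\]
It is known that $\mu=2\lambda_\ell/\sqrt3+O(1)$, see \cite{CMW}, and that
\begin{equation}\label{known}
\sigma^2,\quad \Var\A,\quad \Cov(\N,\A)\quad\text{are all equal to}\quad \frac{\ell^2\log\ell}{27\pi^2}+O(\ell^2).
\end{equation}
These expansions are due, respectively, to Cammarota and Wigman \cite{CW}, Marinucci and Wigman \cite{MW}, and Cammarota and Marinucci \cite[Section 3]{CM}. The main theorem of \cite{CM} concludes that the correlation of $\N$ and $\A$ tends to one, and the Central Limit Theorem for $\N$ follows.

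Here we study the individual values of $\N$. Almost surely $f$ is a Morse function, so $\N$ equals $2$ plus twice the number of saddles. Saddles come in antipodal pairs, and hence $\N\in 2+4\mathbb Z$.

\subsection{Main results}
Let $b_j=4^{-j}\binom{2j}{j}$ for $j\ge0$ and $b_j=0$ for $j<0$, and define
\[
u_j=2b_{j-1}b_{j+1}-b_{j-2}b_{j+2},\qquad \gamma=\pi^3\sum_{j\ge1}(4j+1)u_j^3 .
\]
Since $b_{j-2}\le2b_{j-1}$ and $b_{j+2}<b_{j+1}$, we have $u_j>0$ for $j\ge1$. Also $u_j=O(1/j)$, so $0<\gamma<\infty$.

\begin{theorem}\label{T1}
There is a sequence $\gamma_\ell\to\gamma$ such that, uniformly over all $k\in2+4\mathbb Z$,
\[
\frac{\sigma}{4}\,\PP(\N=k)=\phi(x_k)\Big(1-\frac{\gamma_\ell\,H_3(x_k)}{6(\log\ell)^{3/2}}\Big)+O\Big(\frac1{(\log\ell)^2}\Big).
\]
In particular, $\sup_k|\frac\sigma4\PP(\N=k)-\phi(x_k)|$ has exact order $(\log\ell)^{-3/2}$.
\end{theorem}

The second result is a pointwise and sharp form of the full correlation.

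\begin{theorem}\label{T2}
For every $K>0$, all large $\ell$ and all $k\in2+4\mathbb Z$ with $|x_k|\le K$,
\[
c\,\ell^2\le\Var(\A\mid\N=k)\le\E\big[(\N-\mu-\A)^2\mid\N=k\big]\le C_K\,\ell^2,
\]
where $c>0$ is an absolute constant.
\end{theorem}

Thus, given $\N=k$, the $L^2$ distance from $\A/\sigma$ to $x_k$ has exact order $(\log\ell)^{-1/2}$. Both theorems rest on the following formula. Let $Y$ be the projection of $\N$ on the fourth Wiener chaos, and set
\[
R=\N-\mu-Y,\qquad s^2=\Var R .
\]

\begin{theorem}\label{T3}
There are $c,C>0$ such that, for large $\ell$, we have $\ell(\log\ell)^{-C}\le s\le C\ell$ and the following holds. If $w=\omega(\A/\sigma)$, where $\omega\in C^1(\mathbb R)$ and $|\omega(x)|+|\omega'(x)|\le1+x^2$, then for all $k\in2+4\mathbb Z$
\[
\big|\E[w\one_{\{\N=k\}}]-4\,\E[w\,\phi_s(k-\mu-Y)]\big|\le C\ell^{-1-c}.
\]
\end{theorem}

\begin{corollary}\label{cor}
For a standard Gaussian variable $Z$,
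\[
\sum_{k\in2+4\mathbb Z}\Big|\PP(\N=k)-\frac4\sigma\phi(x_k)\Big|\sim\frac{\gamma\,\E|H_3(Z)|}{6(\log\ell)^{3/2}}.
\]
Moreover, for some $c>0$, $\PP\big((\N-2)/4\equiv a \bmod r\big)=1/r+O(\ell^{-c})$ uniformly in the integers $a$ and $r\ge1$.
\end{corollary}

\subsection{Discussion: from global to local limit theorems}
The result of \cite{CM} has an earlier counterpart for the nodal length \cite{MRW}, and the correlation with critical values was examined in \cite{CT}. Central Limit Theorems for critical points of Euclidean fields are proved in \cite{Gass}, which covers random waves, and in \cite{AGLS}. We know of no earlier asymptotics for $\PP(\N=k)$. They cannot be deduced from a rate in the Central Limit Theorem: that rate is logarithmic, while the point probabilities have order $(\ell\sqrt{\log\ell})^{-1}$.

The usual route to a local theorem is to find a sum of conditionally independent Bernoulli variables inside the statistic; see \cite{McD,PP,RR}. Here the field has only $2\ell+1$ degrees of freedom, against a variance of order $\ell^2\log\ell$. We use that idea only at the smallest scale, where the Bernoulli variables record the birth of a saddle and an extremum at a fold.

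To reach the larger scales, we resample the field with noise of amplitude $\eps$. This affects about $\eps\ell^2$ critical points. We show that it produces an independent Gaussian summand of size roughly $\ell\sqrt\eps$ in $\N$, up to a polynomially smaller error, for all $\eps$ in a range $[\ell^{-2+\delta},\ell^{-\delta}]$. The main estimate says that no eigenfunction can put much of its mass near the affected points. The largest scales are treated with the chaos expansion. The orders in Theorems \ref{T1} and \ref{T2} are optimal; we have not optimized the exponent $c$ in Theorem \ref{T3}.

\subsection{Plan of the paper}
Section \ref{S2} writes $\N$ as a sum of local functionals. Section \ref{S3} deduces the main results from four propositions. One of these, on the cumulants of $Y$, is proved in Section \ref{S4}, and the other three in Section \ref{S5}. Appendix \ref{App} contains the proofs of the auxiliary lemmas.

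\section{The Chaos Expansion and Local Counts}\label{S2}

\subsection{Gaussian tools and conventions}
Let $V$ be the real eigenspace, of dimension $n=2\ell+1$, with norm $|v|^2=\frac n{4\pi}\int_{\mathbb S^2}v^2$. Then $f$ is a standard Gaussian vector in $V$, and $v(x)=\langle v,K_x\rangle$ for the unit vector $K_x=P_\ell(\langle x,\cdot\rangle)$.

We write $F[q]$ and $F[\ge q]$ for chaos projections, $I_q$ for multiple integrals, $D$ for the gradient on $V$, and $\mathsf L$ for the Ornstein--Uhlenbeck generator. Put
\[
\mathsf U_tF=\sum_qt^qF[q],\qquad T_\eps=\mathsf U_{\sqrt{1-\eps^2}},\qquad \Gamma(F,G)=\langle DF,-D\mathsf L^{-1}G\rangle .
\]
We often realize $f$ as
\begin{equation}\label{split}
f=\sqrt{1-\eps^2}\,f_0+\eps g,
\end{equation}
with $f_0,g$ independent copies of $f$. Then $\E_gF(f)=T_\eps F(f_0)$. We use the following standard facts, for $p\ge2$ \cite{NP,Pisier,NPR}:
\begin{gather}
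\|\mathsf U_tF\|_p\le\|F\|_{1+t^2(p-1)},\qquad \|F-\E F\|_p\le C_p\|DF\|_p,\qquad \Cov(F,G)=\E\,\Gamma(F,G),\notag\\
\|\Gamma(F,F)-\Var F\|_2\le C\|DF\|_4\,\big\|\|D^2F\|_{\op}\big\|_4.\label{2P}
\end{gather}
These are hypercontractivity, the Poincar\'e inequality, integration by parts, and the second order Poincar\'e inequality.

The functional $\N$ is even, so its odd chaoses vanish. By isotropy $\N[2]$ is a multiple of $|f|^2-n$, and it vanishes because $\N$ is independent of $|f|$. Hence $R=\N[\ge6]$. By \eqref{known},
\begin{equation}\label{resid}
s^2+\|Y-\A\|_2^2=\Var(\N-\A)=O(\ell^2).
\end{equation}

Throughout, $\ell$ is large, and
\[
L=\log\ell,\qquad J=\lceil L^2\rceil,\qquad\delta=1/200.
\]
The constants $c,C$ may change from line to line. A quantity is \emph{negligible} if it is $O(\ell^{-A})$ for every $A$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write $X\prec a$ if $\|X\|_p\le\ell^{o(1)}a$ for every fixed $p$. When the moments of $X$ grow at most polynomially and $a\ge\ell^{-C}$, this is equivalent to $|X|\le\ell^\kappa a$ w.o.p.\ for every $\kappa>0$. All estimates are uniform in the points and parameters involved.

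\subsection{Local subspaces}
Rescale the sphere to radius $\ell$ and identify antipodal points. Call the result $M$, with distance $d$ and balls $B(x,r)$. Elements of $V$ are locally functions on $M$ up to a sign, which does not affect critical points. From now on spatial derivatives refer to this metric.

Let $V_x^j\subset V$ be spanned by the harmonics of order $|m|\le j$ about the axis $x$, and let $\Pi_x^j$ be the orthogonal projection on it. Let $X_1,X_2$ generate the rotations that move $x$ with unit speed in two orthogonal directions. For $z\in\mathbb R^2$,
\begin{equation}\label{exp}
v(\exp_xz)=\langle v,e^{z\cdot X}K_x\rangle,\qquad\|z\cdot X\|\le|z|,\qquad X_iV_x^j\subset V_x^{j+1}.
\end{equation}
In the complex basis $(e_m)$ of harmonics about $x$, the $X_i$ are tridiagonal. Their off-diagonal entries have modulus
\[
\frac1{2\ell}\sqrt{(\ell\mp m)(\ell\pm m+1)}=\frac12+O\Big(\frac{1+|m|}\ell\Big).
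\]
If $e_m$ is identified with $e^{im\vartheta}$, they converge to multiplication by $i\cos\vartheta$ and $i\sin\vartheta$. We call this the \emph{planar limit}. It shows that $(\nabla f,\nabla^2f)(x)$ is the image of $\Pi_x^2f$ under a linear map which is bounded and has bounded inverse. It also shows that this vector, together with the third derivative in any one direction, is uniformly non-degenerate and determined by $\Pi_x^3f$.

\begin{lemma}\label{proj}
For $j'\ge j\ge1$ and $d=d(x,y)$:
\begin{enumerate}
\item[(a)] $\|\Pi_x^j\Pi_y^j\|\le\rho(x,y):=\min\{1,Cj^{3/2}d^{-1/2}\}$;
\item[(b)] $\|(1-\Pi_x^{j'})\Pi_y^j\|\le e^{3d+j-j'}$;
\item[(c)] $\|\Pi_x^3\Pi_y^3\|\le1-L^{-C}$ if $d\ge L^{-11}$;
\item[(d)] $|M|^{-1}\int_M\Pi_z^j\,dz\le\frac{2j+1}{n}\,I$.
\end{enumerate}
\end{lemma}

In the next two lemmas $j\le L^C$. Let $\Lambda$ be a maximal $1$-separated subset of $M$. It can be split into $L^C$ \emph{classes}, within each of which distinct points satisfy $\rho\le L^{-3}$.

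\begin{lemma}\label{dep}
Let $p\ge2$ and $k\le p$. Let $x_1,\dots,x_k$ satisfy $\rho_i:=\max_{i'\ne i}\rho(x_i,x_{i'})\le1/p$, with $\rho_1=0$ if $k=1$. If $G_i$ is a function of $\Pi_{x_i}^jf$, then
\[
\Big|\E\prod_iG_i\Big|\le\prod_i\|\mathsf U_{\sqrt{p\rho_i}}\,G_i\|_p .
\]
\end{lemma}

\begin{lemma}\label{ros}
Let $\Lambda'\subset\Lambda$ have $m$ points, and let $\ell^{-3}\le\tau\le1$. For $x\in\Lambda'$, let $G_x$ be a function of $\Pi_x^jf$ with $|G_x|\le1$ and $\E|G_x|\le\tau$. Then
\[
\sum_xG_x[\ge8]\prec1+\sqrt{\tau m},\qquad\sum_x(G_x-\E G_x)\prec1+\sqrt{\tau m}+\tau m^{7/8}.
\]
\end{lemma}

Lemma \ref{ros} is a version for rare events of the moment bounds that go back to Taqqu \cite{Taqqu}.

\subsection{Local counts}
Write $\Pi_x=\Pi_x^J$. Let $Q_x$, $x\in\Lambda$, be the Voronoi cells. They are convex, and $B(x,1/2)\subset Q_x\subset B(x,1)$. Let $\mathcal T_xv$ be the Taylor polynomial of degree $J$ of $v$ in normal coordinates at $x$. By \eqref{exp} it depends only on $\Pi_xv$, and Cauchy's estimates give
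\begin{equation}\label{taylor}
\|\mathcal T_xv\|_{C^4(B(x,2))}\le C|\Pi_xv|,\qquad\|v-\mathcal T_xv\|_{C^4(B(x,2))}\le Ce^{-J}|v|.
\end{equation}
W.o.p., $|f|\le\ell$ and $|\Pi_xf|\le3L$ for all $x\in\Lambda$, so that $\|f\|_{C^4(M)}\le CL$.

Let $\psi_x(v)$ be twice the number of non-degenerate critical points of $\mathcal T_xv$ in $Q_x$. By B\'ezout's theorem, $\psi_x\le2J^2$, and likewise $\N\le C\ell^3$ almost surely. Let $\mathfrak d(v,y)$ be the sum of $|\nabla v(y)|$ and the smallest modulus of an eigenvalue of $\nabla^2v(y)$. Define
\[
\widehat\N=\sum_{x\in\Lambda}\psi_x,\qquad\Delta_x(v)=\min\Big\{\min_{y\in Q_x}\mathfrak d(\mathcal T_xv,y),\ \min_{\partial Q_x}|\nabla\mathcal T_xv|\Big\}.
\]

\begin{lemma}\label{stab}
If $C|\Pi_x(v-v')|<\Delta_x(v)$, then $\psi_x(v')=\psi_x(v)$. Up to a negligible error, $\PP(\Delta_x(f)\le\tau)\le L^C\tau$. W.o.p., each $\psi_x(f)$ is twice the number of critical points of $f$ in $Q_x$, and $\widehat\N=\N$.
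\end{lemma}

In particular $\|\N-\widehat\N\|_p$ is negligible for each $p$. Next put
\[
r_0=L^{50},\qquad J_0=\lceil4r_0\rceil,\qquad\Psi_z(v)=\sum_{y\in\Lambda\cap B(z,r_0)}\psi_y(\Pi_z^{J_0}v).
\]
By Lemmas \ref{proj}(b) and \ref{stab},
\begin{equation}\label{block}
\Psi_z(f)=\sum_{y\in\Lambda\cap B(z,r_0)}\psi_y(f)\quad\text{w.o.p.}
\end{equation}
In the setting of \eqref{split}, we call $z\in\Lambda$ \emph{good} for $f_0$ if $\Delta_z(f_0)\le\eps L^2$ and there are an integer $k_z$, a number $|a_z|\le1/2$ and a unit vector $\nu_z\in V_z^J$ such that
\begin{equation}\label{good}
\PP_g\big(\Psi_z(f)=k_z+4\cdot\one\{\langle g,\nu_z\rangle>a_z\}\big)\ge1-\eps^{9/10}.
\end{equation}
This property depends only on $\Pi_z^{J_0}f_0$. Fix a maximal $3r_0$-separated set $\Lambda_0\subset\Lambda$, and let $\G$ be the set of its good points.

\begin{lemma}\label{folds}
There is $C_0$ such that the following holds for $\ell^{-2+\delta}\le\eps\le L^{-C_0}$. W.o.p.\ in $f_0$, we have $|\G|\ge L^{-C}\eps\ell^2$, and the fifth chaos of $g\mapsto\widehat\N(f)$ has variance at least $L^{-C}\eps\ell^2$.
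\end{lemma}

The polynomial $\mu+Y$ has no fifth chaos in $g$. Taking $\eps=L^{-C_0}$ and recalling \eqref{resid}, we obtain
\begin{equation}\label{sbound}
\ell L^{-C}\le s\le C\ell .
\end{equation}

\section{Proof of the Main Results}\label{S3}

Let $w$ be as in Theorem \ref{T3}. By hypercontractivity $w\prec1$ and $Dw\prec1$. In the setting of \eqref{split}, the Poincar\'e inequality in $g$ gives
\begin{equation}\label{w0}
w-w_0\prec\eps,\qquad\text{where }w_0=\E_gw .
\end{equation}
Define
\[
\varphi^w(t)=\E[we^{it\N}],\qquad p_h^w(y)=\E[w\,\phi_h(y-\N)],
\]
and write $p_h$ when $w=1$. The next three propositions cover the large, the intermediate and the lattice scales.

\begin{proposition}\label{large}
For all $t\in\mathbb R$,
\[
\big|\varphi^w(t)-\E[we^{it(\mu+Y)}]\,e^{-s^2t^2/2}\big|\le\ell^{-1/40+o(1)}(1+\ell^2t^2).
\]
\end{proposition}

\begin{proposition}\label{middle}
For $\ell^\delta\le h\le\ell^{1-\delta}$ and all $y$,
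\[
|p_h^w(y)-p_{2h}^w(y)|\le\ell^{-\delta/100}p_{2h}(y)+O(\ell^{-10}).
\]
\end{proposition}

\begin{proposition}\label{small}
For $\ell^{-1/50}\le|t|\le\pi/4$, we have $\varphi^w(t)=O(\ell^{-13/10})$.
\end{proposition}

We also need the third and fourth cumulants of $Y$.

\begin{proposition}\label{cum}
We have $\kappa_4(Y)=O(\ell^4)$ and $\kappa_3(Y)=-(\gamma+o(1))\,\sigma^3L^{-3/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T3}]
The bounds on $s$ are \eqref{sbound}. Let $h_1=\ell^{1-\delta}$. Multiply the estimate of Proposition \ref{large} by $e^{-h_1^2t^2/2}$ and invert the Fourier transform. The resulting error is at most $\ell^{2-1/40+o(1)}h_1^{-3}$. Also $\|\phi_{\sqrt{s^2+h_1^2}}-\phi_s\|_\infty\le Ch_1^2/s^3$. Hence, uniformly in $y$,
\[
p_{h_1}^w(y)=\E[w\,\phi_s(y-\mu-Y)]+O(\ell^{-1-1/100+o(1)}).
\]
In particular $\|p_{h_1}\|_\infty\le\ell^{-1+o(1)}$.

Choose $h_0=2^{-i}h_1\in[\ell^\delta,2\ell^\delta)$, so that $i=O(L)$. Proposition \ref{middle} with $w=1$ shows that $\|p_h\|_\infty\le\ell^{-1+o(1)}$ at every dyadic scale between $h_1$ and $h_0$. Applying it again with the weight $w$ gives
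\[
\|p_{h_0}^w-p_{h_1}^w\|_\infty\le\ell^{-1-\delta/100+o(1)}.
\]

Finally let $t_0=\ell^{-1/50}$. Fix a smooth even function $\chi$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $k\in2+4\mathbb Z$,
\[
\frac14\E[w\one_{\{\N=k\}}]=\frac1{2\pi}\int_{-\pi/4}^{\pi/4}e^{-itk}\varphi^w(t)\,dt,\qquad
p^w_{h_0}(k)=\frac1{2\pi}\int_{\mathbb R}e^{-itk}\varphi^w(t)e^{-h_0^2t^2/2}\,dt .
\]
By Proposition \ref{small}, inserting $\chi(t/t_0)$ in both integrals costs $O(\ell^{-13/10})$. Their difference then becomes $(p_{h_0}^w*\varkappa)(k)$, where $\varkappa$ has Fourier transform $\chi(t/t_0)(e^{h_0^2t^2/2}-1)$. By scaling, $\|\varkappa\|_{L^1}\le C(h_0t_0)^2\le C\ell^{-3/100}$. Since $\|p^w_{h_0}\|_\infty\le\ell^{-1+o(1)}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\sigma_4^2=\Var Y=\sigma^2-s^2$ and $\widetilde Y=Y/\sigma_4$. Put $\Gamma_0=\widetilde Y$ and $\Gamma_{j+1}=\Gamma(\widetilde Y,\Gamma_j)$, and write $\kappa_j=\kappa_j(\widetilde Y)$. Then $\E\Gamma_1=1$ and $\E\Gamma_2=\kappa_3/2$. For a unit-variance element of a fixed chaos, \cite[Chapter 5]{NP} and \cite[Proposition 4.3]{BBNP} give
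\[
\|\Gamma_1-1\|_2\le C\sqrt{\kappa_4},\qquad\|\Gamma_3\|_1\le C\kappa_4 .
\]
By Proposition \ref{cum}, $\kappa_4=O(L^{-2})$ and $\kappa_3=O(L^{-3/2})$. Recall that all $L^p$ norms are equivalent on polynomials of bounded degree.

For such a polynomial $G$, integration by parts gives
\[
\E[Ge^{it\widetilde Y}]=\frac1{it}\E\big[(G\widetilde Y-\Gamma(G,\widetilde Y))e^{it\widetilde Y}\big]+\E\big[G(1-\Gamma_1)e^{it\widetilde Y}\big].
\]
The two new polynomials have norms at most $C\|G\|_2$ and $C\|G\|_2/L$. Iterating $j$ times bounds the left side by $C_j\|G\|_2(|t|^{-1}+L^{-1})^j$. Thus, for every fixed $C_1$,
\begin{equation}\label{decay}
|\E[Ge^{it\widetilde Y}]|\le C\|G\|_2(1+|t|)^{-6}\qquad(|t|\le L^{C_1}).
\end{equation}
By \eqref{sbound}, we can fix $C_1$ so that the integral of $e^{-s^2t^2/(2\sigma_4^2)}$ over $|t|>L^{C_1}$ is negligible.

Let $\varphi(t)=\E e^{it\widetilde Y}$. Three integrations by parts give
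\[
\varphi'(t)=\Big(-t-\frac{i\kappa_3t^2}2\Big)\varphi(t)+t^3\,\E[\Gamma_3e^{it\widetilde Y}].
\]
Solving this equation and using \eqref{decay}, we find for $|t|\le L^{C_1}$ that
\[
\varphi(t)=e^{-t^2/2}\Big(1+\frac{\kappa_3(it)^3}{6}\Big)+O\big(L^{-2}(1+|t|)^{-3}\big).
\]
Fourier inversion of $\varphi(\sigma_4t)e^{-s^2t^2/2}$ now yields, uniformly in $x$,
\[
\sigma\,\E\phi_s(\sigma x-Y)=\phi(x)\Big(1+\frac{\kappa_3(Y)}{6\sigma^3}H_3(x)\Big)+O(L^{-2}).
\]
Apply Theorem \ref{T3} with $w=1$, and set $\gamma_\ell=-\kappa_3(Y)L^{3/2}/\sigma^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{decay} and Fourier inversion, $|\E[G\phi_h(y-Y)]|\le C\|G\|_2/\sigma$ for $h\ge s$ and $G$ of bounded degree. Apply Theorem \ref{T3} with a multiple of $(x-x_k)^2$. Since $y^2\phi_s(y)\le Cs^2\phi_{2s}(y)$, we obtain, with $y=k-\mu-Y$,
\[
\E[(\N-\mu-\A)^2\one_{\{\N=k\}}]\le Cs^2\,\E\phi_{2s}(y)+8\,\E[(Y-\A)^2\phi_s(y)]+C_K\sigma^2\ell^{-1-c}.
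\]
By \eqref{resid}, this is at most $C_K\ell^2/\sigma$. Theorem \ref{T1} gives $\PP(\N=k)\ge c_K/\sigma$, and the upper bound follows.

For the lower bound, write $f=\sqrt\xi\,v$ with $\xi=|f|^2/n$. The variables $\xi$ and $v$ are independent, and $\N$ depends only on $v$. We have
\[
h_{\ell;4}=\xi^2\int_{\mathbb S^2}v^4-24\pi\xi+12\pi,\qquad\int_{\mathbb S^2}v^4\ge4\pi .
\]
Since $n\xi$ is chi-square distributed, every monic quadratic polynomial in $\xi$ has second moment at least $8/n^2$; the minimizer is a Laguerre polynomial. Hence $\Var(\A\mid v)\ge c\ell^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Sum Theorem \ref{T1} over $|x_k|\le L^{1/3}$; the total error is $O(L^{-5/3})$. The other values of $k$ contribute $O(L^{-5/3})$, by Markov's inequality for $R^2$ and $Y^6$. This proves the first claim.

For the second, sum Theorem \ref{T3} over the values in the given residue class with $|k-\mu|\le\ell^{1+c/2}$, and bound the tails by Chebyshev's inequality. Then use $\sum_{j\in\mathbb Z}4\phi_s(y+4rj)=1/r+O(1/s)$.
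\end{proof}

\section{Evaluation of the Cumulants of the Fourth Chaos}\label{S4}

We prove Proposition \ref{cum}. Write $Y=I_4(F)$ and $\A=I_4(F_\A)$, so that
\[
F_\A=-\frac{\lambda_\ell}{72\sqrt3\,\pi}\int_{\mathbb S^2}K_x^{\otimes4}\,dx.
\]
Both kernels define rotation invariant symmetric operators on $\mathrm{Sym}^2V=\bigoplus_{j=0}^\ell W_j$, where $W_j$ is irreducible of dimension $4j+1$. They act on $W_j$ as scalars, which we call $\beta_j$ for $F$ and $\alpha_j$ for $F_\A$.

The Funk--Hecke formula and Adams' formula for the integral of three Legendre polynomials give
\[
\alpha_j=-\frac{\lambda_\ell}{72\sqrt3\,\pi}\cdot\frac{4\pi\,b_j^2\,b_{\ell-j}}{(2\ell+2j+1)\,b_{\ell+j}},\qquad
|\alpha_j|\le\frac{C\ell}{j+1}\sqrt{\frac{\ell}{\ell-j+1}}.
\]
By \eqref{resid}, $\sum_j(4j+1)(\beta_j-\alpha_j)^2\le C\ell^2$. Therefore $|\beta_j|\le C\ell$ and
\begin{equation}\label{tail}
\sum_{j\ge j_0}(4j+1)|\beta_j|^3\le C\ell^3\big((1+j_0)^{-1/2}+\ell^{-1/2}\big).
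\end{equation}
The product formula gives \cite[Chapter 5]{NP}
\[
\kappa_3(Y)=1728\sum_j(4j+1)\beta_j^3,\qquad\kappa_4(Y)\le C\sum_{r=1}^3\|F\otimes_rF\|^2 .
\]
Here $\|F\otimes_2F\|^2=\sum(4j+1)\beta_j^4=O(\ell^4)$. By Schur's lemma $F\otimes_3F$ is scalar, so
\[
\|F\otimes_1F\|^2=\|F\otimes_3F\|^2=\|F\|^4/n=o(\ell^4).
\]
This proves the bound on $\kappa_4$. In view of \eqref{tail} and \eqref{known}, it remains to show that
\begin{equation}\label{betalim}
\beta_j/\ell\to-u_j/(36\sqrt3)\qquad\text{for each fixed }j.
\end{equation}

Let $\mathsf B\in W_j$ be invariant under rotations about a fixed axis. It is diagonal in the corresponding basis $(e_m)$, and its entries are the values at $m/\ell$ of the orthogonal polynomial of degree $2j$ for the uniform measure on these points. Normalize this polynomial so that it converges to $P_{2j}$. Then $\tr\mathsf B^2\sim2\ell/(4j+1)$.

Give $f$ the covariance $I+t\mathsf B$. The density of its law with respect to the original one is $\sum_i t^iI_{2i}(\mathsf B^{\otimes i})/(2^ii!)$. So the coefficient of $t^2$ in the expectation of $\N$ equals $3\beta_j\tr\mathsf B^2$.

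We compute the same coefficient by the Kac--Rice formula. The intensity of critical points is a smooth function of the covariance of $(\nabla f,\nabla^2f)$, and this covariance is affine in $t$. By the planar limit, at colatitude $\theta$ it converges, uniformly in $\theta$, to that of the planar wave with spectral density
\[
1+tP_{2j}(\sin\theta\cos\vartheta)
\]
on the unit circle. Let $\hat p_\theta(m)$ be the Fourier coefficients of $P_{2j}(\sin\theta\cos\vartheta)$. The addition theorem shows that the spherical average of $|\hat p_\theta(2i)|^2$ is $b_{j-i}b_{j+i}/(4j+1)$.

Consider then a planar wave $v$ whose spectral measure is an even probability measure on the unit circle, with second and fourth Fourier coefficients $a$ and $b$. Its gradient is independent of its Hessian and has covariance determinant $(1-|a|^2)/4$. Put $\xi=\Delta v$ and $\zeta=v_{11}-v_{22}+2iv_{12}$. Then
\[
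4\det\nabla^2v=\xi^2-|\zeta|^2,\qquad\E\xi^2=\E|\zeta|^2=1,\qquad\E\xi\zeta=a,\qquad\E\zeta^2=b,
\]
and the intensity is
\[
\mathcal I(a,b)=\frac{\E\big|\xi^2-|\zeta|^2\big|}{4\pi\sqrt{1-|a|^2}}.
\]
The centred form $\xi^2-|\zeta|^2$ has eigenvalues $\lambda$ and $-\lambda(1\pm e)/2$, for some $\lambda>0$ and $e\ge0$. Use polar coordinates in the negative plane, and let $\tau=1+e\cos\vartheta$ with $\vartheta$ uniform. This gives
\[
\E\big|\xi^2-|\zeta|^2\big|=2\lambda\,\E\big[\tau^{3/2}(\tau+2)^{-1/2}\big]=\frac{2\lambda}{\sqrt3}\Big(1+\frac{e^2}{12}+O(e^3)\Big).
\]
If $a=0$, then $\lambda=1$ and $e=|b|$. If $b=0$, then $\lambda^2-\lambda/2-1/2+|a|^2=0$, so $\lambda=1-\frac23|a|^2+O(|a|^4)$ and $e=O(|a|^2)$. Rotation invariance excludes all other terms of order at most two. Hence
\[
\mathcal I(a,b)=\frac1{2\sqrt3\,\pi}\Big(1-\frac{|a|^2}6+\frac{|b|^2}{12}+O(|a|^3+|b|^3)\Big).
\]
Insert $a=t\hat p_\theta(2)+O(t^2)$ and $b=t\hat p_\theta(4)+O(t^2)$, and integrate over the sphere of area $4\pi\ell^2$. We obtain
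\[
3\beta_j\tr\mathsf B^2=-\frac{\ell^2}{6\sqrt3}\cdot\frac{u_j+o(1)}{4j+1},
\]
which is \eqref{betalim}. \qed

\section{The Three Ranges of Scales}\label{S5}

\subsection{The smoothed count}
Put $U_\eta=T_\eta\widehat\N$.

\begin{lemma}\label{smooth}
For $\ell^{-2}\le\eta\le\ell^{-\delta/2}$,
\[
\N-U_\eta\prec\ell\sqrt\eta,\qquad\|D^2U_\eta\|_{\op}\prec\eta^{-2}(1+\ell\eta^{2/3}).
\]
\end{lemma}

\begin{proof}
Lemma \ref{stab} gives $\E|\psi_x-T_\eta\psi_x|\le L^C\eta$. Lemma \ref{ros}, applied after division by $2J^2$, therefore bounds the chaoses of order at least $8$ of $\widehat\N-U_\eta$. The lower chaoses have $L^2$ norm $O(\eta^2\sigma)$, and hypercontractivity applies to them. This proves the first bound.

For the second, Mehler's formula gives, for $v\in V$,
\[
D^2T_\eta\psi_x(f)[v,v]=\frac{1-\eta^2}{\eta^2}\,\E_g\Big[\psi_x\big(\sqrt{1-\eta^2}f+\eta g\big)\big(\langle g,\Pi_xv\rangle^2-|\Pi_xv|^2\big)\Big],
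\]
where $g$ is independent of $f$. This is at most $CJ^2\eta^{-2}|\Pi_xv|^2$ in modulus. Let
\[
S=\{x\in\Lambda:\Delta_x(f)\le\eta L^2\}.
\]
If $x\notin S$ and $|\Pi_xf|\le3L$, the factor $\psi_x$ is constant on $\{|\Pi_xg|\le3L\}$, so this Hessian is negligible. It thus suffices to prove
\begin{equation}\label{restr}
\Big\|\sum_{x\in S}\Pi_x\Big\|\prec1+\ell\eta^{2/3}.
\end{equation}

Fix $\kappa>0$. By Lemmas \ref{ros} and \ref{stab} and a union bound, w.o.p.\ every ball of radius $r\ge1$ contains at most $\ell^\kappa(1+\eta r^2)$ points of $S$. Now take $r=\min\{\eta^{-2/3},\ell\}$. The Schur test for the block Gram matrix, with a dyadic summation, gives for every $z\in M$
\[
\Big\|\sum_{x\in S\cap B(z,r)}\Pi_x\Big\|\le\max_{x\in S\cap B(z,r)}\sum_{y\in S\cap B(z,r)}\rho(x,y)\le L^C\ell^\kappa(1+\eta r^{3/2})\le\ell^{2\kappa}.
\]
Let $j=\lceil3r\rceil+2J$. By Lemma \ref{proj}(b), for a unit vector $v$,
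\[
\sum_{x\in S\cap B(z,r)}|\Pi_xv|^2\le2\ell^{2\kappa}|\Pi_z^jv|^2+C\ell^2e^{-2J}.
\]
Integrate over $z\in M$, divide by the area of a ball of radius $r$, and use Lemma \ref{proj}(d). The result is
\[
\sum_{x\in S}|\Pi_xv|^2\le C\ell^{2\kappa}\,\frac{\ell^2}{r^2}\,\frac j\ell\le\ell^{3\kappa}\,\frac\ell r ,
\]
which proves \eqref{restr}.
\end{proof}

For $\ell^{-2+\delta}\le\eps\le2\ell^{-\delta}$, note that
\begin{equation}\label{gain}
1+\ell\eps^{2/3}\le C\ell^{-\delta/6}\,\ell\sqrt\eps .
\end{equation}

\begin{lemma}\label{grad}
For $\ell^{-2+\delta}\le\eps\le2\ell^{-\delta}$, w.o.p.\ $|DU_\eps(f)|\ge L^{-C}\ell/\sqrt\eps$.
\end{lemma}

\begin{proof}
Use \eqref{split} and let $W=|DU_\eps(f)|$. Set
\[
\eps_1=\eps\sqrt{2-\eps^2},\qquad t^2=\frac{1-\eps^2}{2-\eps^2}\ge\frac13 .
\]
As a function of $g$, $U_\eps(f)$ is the image under $\mathsf U_t$ of $\widehat\N(\sqrt{1-\eps_1^2}f_0+\eps_1g)$. The Poincar\'e inequality and Lemma \ref{folds} give, w.o.p.,
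\[
\eps^2\,\E_gW^2\ge\Var_gU_\eps(f)\ge L^{-C}\eps\ell^2 .
\]
On the other hand, $|D_gW|\le\eps\|D^2U_\eps(f)\|_{\op}$. By the Poincar\'e inequality, Lemma \ref{smooth} and \eqref{gain}, both $W-\E_gW$ and $(\Var_gW)^{1/2}$ are $\prec\ell^{-\delta/6}\ell/\sqrt\eps$. The same then holds for $W-(\E_gW^2)^{1/2}$, and the lemma follows.
\end{proof}

\subsection{Intermediate scales}
\begin{proof}[Proof of Proposition \ref{middle}]
Define $\eps$ and $\eta$ by
\[
\ell\sqrt\eps=h\ell^{\delta/50},\qquad\eta=\eps\ell^{-\delta/15}.
\]
Then $\ell^{-2+\delta}\le\eps\le\ell^{-\delta}$. Use \eqref{split}, regard $G=U_\eta(f)$ as a function of $g$, and let $a=\E_gD_gG$. This vector depends only on $f_0$.

We have $T_\eps T_\eta=T_{\eps'}$ with $\eps\le\eps'\le2\eps$, and $DT_\eps=\sqrt{1-\eps^2}\,T_\eps D$. Lemma \ref{grad} therefore gives, w.o.p.,
\begin{equation}\label{slope}
|a|\ge\eps|DU_{\eps'}(f_0)|\ge L^{-C}\ell^{\delta/50}h .
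\end{equation}
Let $\hat a=a/|a|$, with an arbitrary fixed unit vector if $a=0$. Write $g=g^\perp+\xi\hat a$. Then $\xi$ is standard Gaussian and independent of $(f_0,g^\perp)$.

The derivative $\partial_\xi G=\langle D_gG,\hat a\rangle$ has mean $|a|$ given $f_0$. Its gradient in $g$ has norm at most $\eps^2\|D^2U_\eta(f)\|_{\op}$. By the Poincar\'e inequality, Lemma \ref{smooth} and \eqref{gain},
\[
\partial_\xi G-|a|\prec(\eps/\eta)^2\,\ell^{-\delta/6}\,\ell\sqrt\eps=\ell^{-\delta/75}h .
\]
The Poincar\'e inequality in the single variable $\xi$ gives the same bound for $G-\E_\xi G-|a|\xi$. Also $\N-G\prec\ell\sqrt\eta=\ell^{-\delta/75}h$. With $N_0=\E_\xi G$, we have shown that
\begin{equation}\label{gauss}
\N=N_0+|a|\xi+E,\qquad E\prec\ell^{-\delta/75}h,
\end{equation}
where $\xi$ is independent of $(N_0,a,w_0)$.

For $h'\in\{h,2h\}$, let
\[
q_{h'}^w(y)=\E\big[w_0\,\phi_{h'}(y-N_0-|a|\xi)\big]=\E\big[w_0\,\phi_{\sqrt{h'^2+|a|^2}}(y-N_0)\big].
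\]
Uniformly in $x$, and up to negligible additive errors,
\begin{align*}
|\phi_{h'}(x+E)-\phi_{h'}(x)|&\le CL\,\frac{|E|}h\,\phi_{h'}(x)&&\text{if }|E|\le h/L,\\
\big|\phi_{\sqrt{h^2+|a|^2}}(x)-\phi_{\sqrt{4h^2+|a|^2}}(x)\big|&\le CL^2\frac{h^2}{|a|^2}\,\phi_{\sqrt{4h^2+|a|^2}}(x)&&\text{if }|a|\ge Lh .
\end{align*}
Indeed, within $L$ standard deviations one expands the ratio of the densities, and outside that range both are negligible. Combining these bounds with \eqref{w0}, \eqref{slope} and \eqref{gauss}, we get, up to negligible errors,
\[
|p_{h'}^w-q_{h'}^w|\le\ell^{-\delta/90}p_{h'},\qquad|q_h^w-q_{2h}^w|\le\ell^{-\delta/90}q_{2h}^1 .
\]
The first inequality with $w=1$ bounds $q_{2h}^1$ by $2p_{2h}$, again up to a negligible error. Also $p_h\le2p_{2h}$, because $\phi_h\le2\phi_{2h}$. The proposition follows.
\end{proof}

\subsection{The lattice scale}
\begin{proof}[Proof of Proposition \ref{small}]
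Use \eqref{split} with $\eps=\ell^{-39/20}$, and let $S=\{x\in\Lambda:\Delta_x(f_0)\le\eps L^2\}$. By Lemmas \ref{ros}, \ref{stab} and \ref{folds}, $|S|\prec\ell^{1/20}$ and, w.o.p., $|\G|\ge L^{-C}\ell^{1/20}$.

If $d(x,y)>r_0$, Lemma \ref{dep} and hypercontractivity give $\PP(x,y\in S)\le L^C\eps^2$. Hence, outside an event of probability $L^C\ell^{5/2}\eps^2=L^C\ell^{-7/5}$, no two points of $S$ have distance in $(r_0,\ell^{1/4}]$. On the remaining event, $S$ splits into clusters of diameter at most $r_0$, at mutual distance greater than $\ell^{1/4}$. The points of $\G$ lie in distinct clusters. Choose a set $\mathcal Z\supset\G$ with one point in each cluster.

W.o.p., $\psi_y(f)=\psi_y(f_0)$ for all $y\notin S$. Using \eqref{block} and \eqref{good}, we find that, outside an event of probability $\ell^{-7/5+o(1)}$,
\begin{equation}\label{bern}
\N=k(f_0)+\sum_{z\in\mathcal Z\setminus\G}\Psi_z(f)+4\sum_{z\in\G}\one\{\langle g,\nu_z\rangle>a_z\},
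\end{equation}
where $k(f_0)$ depends only on $f_0$.

Fix $f_0$ with the above properties and with $|S|\le\ell^{1/10}$. The term of \eqref{bern} indexed by $z$ is a function of $\Pi_z^{J_0}g$. By Lemma \ref{proj}(a), the off-diagonal part of the covariance of $(\Pi_z^{J_0}g)_{z\in\mathcal Z}$ has norm at most $|S|L^C\ell^{-1/8}\le1/2$. We may therefore write
\[
\Pi_z^{J_0}g=\xi_z/\sqrt2+\zeta_z,
\]
where the $\xi_z$ are independent standard Gaussian vectors, and $\zeta=(\zeta_z)$ is an independent centred Gaussian vector with covariance at most $I$. Given $\zeta$, the terms in \eqref{bern} are independent.

Except with probability $e^{-c|\G|}$, we have $\sum_{z\in\G}\langle\zeta_z,\nu_z\rangle^2\le4|\G|$. Then $|\langle\zeta_z,\nu_z\rangle|\le3$ for at least half of the $z\in\G$, and the corresponding indicators have conditional means in $[c,1-c]$. For $|t|\le\pi/4$, the conditional characteristic function of the right side of \eqref{bern} is thus at most $e^{-c|\G|t^2}$ in modulus. This is negligible when $|t|\ge\ell^{-1/50}$.

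Finally, replace $w$ by $w_0$ using \eqref{w0}, and bound the exceptional events by H\"older's inequality. This gives $|\varphi^w(t)|\le\ell^{-7/5+o(1)}$.
\end{proof}

\subsection{Large scales}
\begin{proof}[Proof of Proposition \ref{large}]
Let $\eta=\ell^{-1/20}$ and $R_\eta=U_\eta[\ge6]$. By Lemma \ref{smooth},
\begin{equation}\label{Reta}
\|R-R_\eta\|_2\le\ell^{1-1/40+o(1)}.
\end{equation}
We claim that, for $G\in\{Y,\A\}$,
\begin{equation}\label{gammas}
\|\Gamma(R_\eta,R_\eta)-\Var R_\eta\|_2+\|\Gamma(G,R_\eta)\|_2\le\ell^{7/4+o(1)}\eta^{-4}=\ell^{2-1/20+o(1)}.
\end{equation}

\emph{The first term.} Write $D^2R_\eta=\sum_xA_x$, where $A_x=D^2T_\eta(\psi_x[\ge6])$ acts on $V_x^J$. In an orthonormal basis of that space, the entries of $A_x$ are functions of $\Pi_xf$ with no chaos of order below $4$. By Mehler's formula their $L^{16}$ norms are at most $L^C\eta^{-2}$.

Take $x_1,\dots,x_4$ in one class, and let $d_i=\min_{i'\ne i}d(x_i,x_{i'})$. Expand the trace below in these bases, group the factors attached to equal points, and apply Lemma \ref{dep} with $p=4$. A point that occurs only once gains the factor $C\rho_i^2\le L^C(1+d_i)^{-1}$. Hence
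\[
|\E\tr(A_{x_1}A_{x_2}A_{x_3}A_{x_4})|\le L^C\eta^{-8}\,\rho(x_1,x_2)\rho(x_2,x_3)\rho(x_3,x_4)\rho(x_4,x_1)\prod_{i=1}^4\frac1{1+d_i}.
\]
Consider the quadruples whose diameter plus one lies in $[r,2r]$. At least two sides of the cycle have length comparable to the diameter, so the cyclic product is at most $L^C/r$. The nearest neighbour graph of the four points is either two pairs, or one pair with the other two points attached. In both cases, the sum of $\prod(1+d_i)^{-1}$ over these quadruples is at most $CL^2\ell^2r^2$.

Summing over dyadic $r\le C\ell$ gives $L^C\eta^{-8}\ell^3$. The triangle inequality over the classes then yields
\[
\big\|\|D^2R_\eta\|_{\op}\big\|_4\le L^C\ell^{3/4}\eta^{-2}.
\]
The chaos expansion gives $\|DR_\eta\|_2\le C\sigma/\eta$, and the Poincar\'e inequality upgrades this to $\|DR_\eta\|_4\le C\sigma/\eta$. Now \eqref{2P} bounds the first term in \eqref{gammas}.

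\emph{The second term.} For $q\ge6$, write $\widehat\N[q]=I_q(F_q)$. Then $F_q=\sum_xF_{q,x}$, with $F_{q,x}\in(V_x^J)^{\otimes q}$ and $\sqrt{q!}\,\|F_{q,x}\|\le2J^2$. By the Schur test,
\[
\Big\|\sum_x\Pi_x^{\otimes r}\Big\|\le\Sigma_r:=\max_x\sum_y\rho(x,y)^r\le L^C\ell^{\max(2-r/2,\,0)},
\]
with $C$ independent of $r$. View $F_q$ as an operator from $V^{\otimes r}$ to $V^{\otimes(q-r)}$, for $1\le r\le4$. By the Cauchy--Schwarz inequality, the norm of $\sqrt{q!}\,F_q$ is at most
\[
2J^2(\Sigma_r\Sigma_{q-r})^{1/2}\le L^C\ell^{3/4}.
\]
If $G=I_4(F)$, the product formula therefore gives
\[
\|\langle DG,D\widehat\N[q]\rangle\|_2\le Cq^2\sqrt{q!}\max_{1\le r\le4}\|F\otimes_rF_q\|\le q^2L^C\ell^{7/4}.
\]
Multiply by $q^{-1}(1-\eta^2)^{q/2}$ and sum over $q$. This completes the proof of \eqref{gammas}.

\emph{Conclusion.} Fix $t$ and put $\Xi(u)=\E[we^{itY+iuR_\eta}]$. Integration by parts gives
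\[
\Xi'(u)=\E\Big[\Big(\frac{i\,\omega'(\A/\sigma)}\sigma\,\Gamma(\A,R_\eta)-tw\,\Gamma(Y,R_\eta)-uw\,\Gamma(R_\eta,R_\eta)\Big)e^{itY+iuR_\eta}\Big].
\]
By \eqref{gammas}, for $|u|\le|t|$,
\[
|\Xi'(u)+u\,\Var(R_\eta)\,\Xi(u)|\le\ell^{2-1/20+o(1)}(\sigma^{-1}+|t|).
\]
Integrate from $0$ to $t$, and replace $R_\eta$ by $R$ using \eqref{Reta}.
\end{proof}

\appendix
\section{Auxiliary Lemmas}\label{App}

\subsection{Local subspaces and weak dependence}

\begin{proof}[Proof of Lemma \ref{proj}]
(a) Up to phases, the matrix of $\Pi_x^j\Pi_y^j$ consists of the Wigner functions $d^\ell_{mm'}(\theta)$ with $|m|,|m'|\le j$ and $\theta=d/\ell$. With $\alpha=|m-m'|$, $\beta=|m+m'|$ and $t=\cos\theta$, we have \cite{MP}
\[
(\ell+\tfrac12)\,d^\ell_{mm'}(\theta)^2=(1-t)^\alpha(1+t)^\beta p(t)^2,
\]
where $p$ is an orthonormal Jacobi polynomial with parameters $(\alpha,\beta)$. The inequality of Nevai, Erd\'elyi and Magnus \cite{NEM} states that, for $\alpha,\beta\ge-1/2$, all degrees and all $|t|\le1$,
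\[
(1-t)^{\alpha+1/2}(1+t)^{\beta+1/2}p(t)^2\le\frac{2e}\pi\big(2+\sqrt{\alpha^2+\beta^2}\big).
\]
So each entry is $O(\sqrt{j/d})$, and (a) follows.

(b) If $y=\exp_xz$, then $e^{z\cdot X}$ maps $V_x^j$ isometrically onto $V_y^j$. By \eqref{exp}, the norm in question is at most $\sum_{k>j'-j}d^k/k!\le e^{3d+j-j'}$.

(c) For $d$ above a large constant $d_0$, use (a). For $d\le d_0$, the exponential series and the planar limit show that the matrix is within $O(1/\ell)$ of the compression $T(d)$ of multiplication by $e^{id\cos\vartheta}$ to trigonometric polynomials of degree at most $3$. For $d>0$, this function is not a quotient of trigonometric polynomials, so $\|T(d)\|<1$. Thus $\det(I-T^*T)$ is analytic in $d$ and positive for $d>0$. It follows that $1-\|T(d)\|^2\ge\det(I-T^*T)\ge cd^C$ on $(0,d_0]$.

(d) The average commutes with rotations, so it is scalar by Schur's lemma. Its trace is at most $2j+1$.
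\end{proof}

\begin{proof}[Proof of Lemma \ref{dep}]
The case $k=1$ is trivial. Otherwise put $t_i=\sqrt{p\rho_i}$. Consider the block matrix with identity diagonal blocks and off-diagonal blocks $\Pi_{x_i}^j\Pi_{x_{i'}}^j/(t_it_{i'})$. The latter have norm at most $1/p$, so this is the covariance of a Gaussian vector $(\zeta_i)$.

Let the $\xi_i$ be further independent standard Gaussian vectors. Then $(t_i\zeta_i+\sqrt{1-t_i^2}\,\xi_i)_i$ has the law of $(\Pi_{x_i}^jf)_i$. Integrate out the $\xi_i$ and apply H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ros}]
Hypercontractivity gives
\begin{equation}\label{lowq}
\|G_x[q]\|_2\le L^{q/2}\|G_x\|_{1+1/L}\le e^3L^{q/2}\tau .
\end{equation}
The correlation of $G_x[q]$ and $G_y[q]$ is at most $\rho(x,y)^q$ in modulus, and $\sum_{y\in\Lambda'}\rho(x,y)\le L^Cm^{3/4}$. So the chaoses of orders $1,\dots,7$ of $\sum G_x$ are $\prec\tau m^{7/8}$. It remains to bound the sum of the $G_x^\sharp=G_x[\ge8]$, and we may assume that $\Lambda'$ lies in one class.

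Fix an even $p$ and expand $\E(\sum G_x^\sharp)^p$. Each term involves distinct points $x_1,\dots,x_k$, with multiplicities $m_1,\dots,m_k$. Apply Lemma \ref{dep}, with $t_i=\sqrt{p\rho_i}\le\sqrt p\,L^{-3/2}$. By hypercontractivity and \eqref{lowq}, the $i$th factor is at most
\begin{align*}
\sum_{q\ge8}(t_i\sqrt p)^q\|G_{x_i}[q]\|_2&\le L^{C_p}\rho_i^4\,\tau&&\text{if }m_i=1,\\
\|G_{x_i}^\sharp\|_{m_i(1+1/L)}^{m_i}&\le L^{C_p}\tau&&\text{if }m_i\ge2 .
\end{align*}
Join each index with $m_i=1$ to an index that attains the maximum in $\rho_i$. There are at most $p^p$ possible graphs. Each connected component has total multiplicity at least two, so the number $r$ of components is at most $p/2$.

Sum over the points along spanning trees of the components, using $\sum_y\rho(x,y)^4\le L^C$. Each graph contributes at most
\[
L^{C_p}\tau^km^r\le L^{C_p}(\tau m)^r\le L^{C_p}(1+\tau m)^{p/2}.\qedhere
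\]
\end{proof}

\subsection{Nearly degenerate critical points}

\begin{proof}[Proof of Lemma \ref{stab}]
Along a homotopy with no degenerate critical point in $Q_x$ and no critical point on $\partial Q_x$, the number of critical points in $Q_x$ is constant. With \eqref{taylor}, this proves the first claim. It also shows that $\psi_x(v)$ is twice the true count whenever $\Delta_x(v)>Ce^{-J}|v|$. The last claim therefore follows from the second.

For the second we may assume $e^{-J/2}\le\tau\le1$, $|f|\le\ell$ and $\|f\|_{C^4}\le CL$. If $\Delta_x(f)\le\tau$, one of two things happens. Either $\mathfrak d(f,y)\le CL\tau$ at one of the $O(\tau^{-2})$ points of a $\tau$-net of $Q_x$, or $|\nabla f(y)|\le CL\tau$ at one of the $O(\tau^{-1})$ points of a $\tau$-net of $\partial Q_x$. The vector $(\nabla f,\nabla^2f)(y)$ has a bounded density, so these events have probability at most $L^C\tau^3$ and $L^C\tau^2$, respectively.
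\end{proof}

\begin{proof}[Proof of Lemma \ref{folds}]
We first show that each $z\in\Lambda$ is good with probability at least $L^{-C}\eps$. The constant $C_0$ is chosen after all the other constants in the proof.

\emph{Step 1: an isolated fold.} Let $r_1=L^{-10}$. For $y\in B(z,1/4)$, let $E_y$ be the event that, in some normal coordinates at $y$ which diagonalize the Hessian of $f_0$,
\[
|\nabla f_0(y)|\le\eps/10,\qquad|\partial_{11}f_0(y)|\le\eps,\qquad\partial_{22}f_0(y),\ \partial_{111}f_0(y)\in[1,2].
\]
This event is determined by $\Pi_y^3f_0$, and $\PP(E_y)\ge c\eps^3$. Let $F_y$ be the event that all of the following hold:
\begin{itemize}
\item $|f_0|\le\ell$ and $\|f_0\|_{C^4}\le L^2$;
\item $\mathfrak d(f_0,\cdot)>\eps L^3$ on $B(z,r_0+1)\setminus B(y,r_1)$;
\item $|\nabla f_0|>\eps L^3$ on all cell boundaries in $B(z,r_0+1)$.
\end{itemize}
By Lemma \ref{proj}(c), given $\Pi_y^3f_0$, the gradient and Hessian at any point at distance at least $r_1/2$ from $y$ have a density bounded by $L^C$. The net argument of Lemma \ref{stab} gives $\PP(E_y\setminus F_y)\le L^C\eps\,\PP(E_y)$, up to a negligible error. Hence
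\begin{equation}\label{EF}
\PP(E_y\cap F_y)\ge c\eps^3 .
\end{equation}

\emph{Step 2: counting near the fold.} Assume $E_y\cap F_y$, and let $\|v-f_0\|_{C^4}\le2\eps L^2$. Work in the square $\mathcal D=[-2r_1,2r_1]^2$ of the above coordinates, with subscripts denoting derivatives.

On $\mathcal D$ we have $v_{22}\ge1/2$ and $v_{12}=O(L^2r_1)$, while $v_2(t,0)=O(L^2(\eps+r_1^2))$. So the zero set of $v_2$ in $\mathcal D$ is a graph $(t,\zeta(t))$ with
\[
|\zeta|<r_1,\qquad\zeta(0)=O(L^2\eps),\qquad\zeta'=O(L^2r_1).
\]
The critical points of $v$ in $\mathcal D$ correspond to the zeros of $\Phi(t)=v_1(t,\zeta(t))$. Differentiation gives
\[
\Phi'=\frac{v_{11}v_{22}-v_{12}^2}{v_{22}},\qquad
\Phi''=v_{111}+3v_{112}\zeta'+3v_{122}\zeta'^2+v_{222}\zeta'^3\in[1/2,3].
\]
Moreover $\Phi(0)=v_1(y)+O(L^C\eps^2)$ and $\Phi'(0)=O(L^C\eps)$. Thus $\Phi(\pm2r_1)>0$ and $\min\Phi=v_1(y)+O(L^C\eps^2)$. It follows that $v$ has no critical point on $\partial\mathcal D$. If $|v_1(y)|>L^C\eps^2$, it has two critical points in $\mathcal D$ when $v_1(y)<0$, and none when $v_1(y)>0$.

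By $F_y$ and the homotopy argument, the number of critical points of $v$ in the rest of the cells $Q_x$, $x\in B(z,r_0)$, does not depend on $v$.

Apply this to $v=f$ from \eqref{split}, on the event $\|g\|_{C^4}\le L^2$. The variable $\partial_1g(y)$ has variance $(\ell+1)/(2\ell)$. So the condition $\partial_1f(y)<0$ reads $\langle g,\nu\rangle>a$, for a unit vector $\nu\in V_y^1$ and some $|a|\le1/2$. The exceptional case $|\partial_1f(y)|\le L^C\eps^2$ has $g$-probability at most $L^C\eps$. By Lemma \ref{proj}(b), $\nu$ is within $Ce^{-J}$ of a unit vector of $V_z^J$. Also $\Delta_z(f_0)\le\eps L^2$, by \eqref{taylor}.

Now use Lemma \ref{stab} and \eqref{block}. They show that, outside a set of $f_0$ of negligible probability, $z$ is good as soon as $E_y\cap F_y$ holds for some $y$.

\emph{Step 3: the probability of being good.} Suppose that $E_y\cap F_y$ and $E_{y'}$ both hold. Then $\mathfrak d(f_0,y')\le2\eps$, so $y'=(t,t')\in\mathcal D$. Apply Step 2 to $v=f_0$. We get first $|t'-\zeta(t)|\le C\eps$, then $|\Phi'(t)|\le L^C\eps$, and finally $|t|+|t'|\le L^C\eps$.

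So the set of $y$ for which $E_y\cap F_y$ holds always has area at most $L^C\eps^2$. By \eqref{EF}, its mean area is at least $c\eps^3$. It is therefore non-empty with probability at least $L^{-C}\eps$, as required.

It follows that $\E|\G|\ge L^{-C}\eps\ell^2$. A point is good with probability at most $L^C\eps$, by Lemma \ref{stab}. Lemma \ref{ros}, with $j=J_0$, then gives
\[
|\G|-\E|\G|\prec\ell\sqrt\eps+\eps\ell^{7/4},
\]
which proves the first assertion.

\emph{Step 4: the fifth chaos.} Fix $f_0$ such that \eqref{block} holds for all $z$ with $g$-probability at least $1-\ell^{-10}$. This is the case w.o.p. Let
\[
G=\sum_{z\in\G}H_5(\langle g,\nu_z\rangle).
\]
Lemma \ref{proj}(a), with $j=J$, gives
\[
\sum_{y\in\Lambda\setminus B(z,r_0)}\rho(z,y)^5\le CL^{15}r_0^{-1/2}=CL^{-10}.
\]
Hence $\E_gG^2\le C|\G|$. Also
\[
\big|\E_g[\psi_y(f)H_5(\langle g,\nu_z\rangle)]\big|\le CJ^2\rho(z,y)^5 .
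\]
So the cells outside $B(z,r_0)$ contribute $o(1)$ to the covariance of $\widehat\N(f)$ with $H_5(\langle g,\nu_z\rangle)$. By \eqref{good}, the remaining cells contribute
\[
4H_4(a_z)\phi(a_z)+O(L^C\eps^{9/20}).
\]
As $|a_z|\le1/2$, the total is at least $1$. Thus $\E_g[\widehat\N(f)G]\ge|\G|$. Since $G$ belongs to the fifth chaos of $g$, the Cauchy--Schwarz inequality shows that the fifth chaos of $\widehat\N(f)$ has variance at least $c|\G|$.
\end{proof}

\end{document}
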